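\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfs}{\mathbf s}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\md}{\mathrm{mod}}

\begin{document}
\begin{frontmatter}

\title{Decoupling of the Goldstone modes fixes the exact critical behaviour of marginal ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous treatment of the zero-temperature critical point of the marginal $\mathrm O(n)$ ferromagnet, a model proposed to explain scale-free speed correlations in starling flocks. This point was known from mean-field theory, simulations, and a one-loop study of a field theory without Goldstone modes. Starting from the lattice Hamiltonian, we prove that the modulus of the spins is approximated, uniformly in the volume, by a scalar field with no adjustable parameters. In three dimensions this gives the correlation function, the finite-size scaling function and the exponents $\nu=1/2$, $\gamma=1$, together with the exact amplitudes, which do not depend on $n$. In two dimensions we obtain a correlation length proportional to $[T\ln(1/T)]^{-1/2}$, again with its amplitude. In arbitrarily large systems the susceptibility is determined as the response to a field vanishing with $T$. At strictly zero field the same value is proved for up to $T^{-2+\epsilon}$ spins, and as a lower bound beyond that size.
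\end{abstract}

\end{frontmatter}

\section{Introduction}

In the ordered phase of an ordinary $\mathrm O(n)$ ferromagnet, the direction of the spins is soft and their modulus is stiff. Starling flocks do not follow this rule: they are strongly polarized, and yet the birds' speeds are correlated across the whole group \cite{scalefree}. Weak harmonic confinement of the speed reproduces these correlations \cite{bialek}, but it then fails to control the speed of small groups \cite{natcomm}.

Cavagna, Culla, Di Carlo, Giardina and Grigera \cite{source} proposed instead the {\it marginal} potential $\lambda(|\bs|^2-1)^4$, whose minimum is flat in the radial direction. From mean-field theory and simulations they concluded that $T=0$ is a critical point for the modulus, with susceptibility and correlation length exponents $\gamma_\md\approx1.08$ and $\nu_\md\approx0.55$ in $d=3$. A self-propelled version of the model agrees with field data \cite{natcomm}. The most complete theory so far is the renormalization group (RG) study of Cavagna, Culla and Grigera \cite{rg}. It finds upper critical dimension $2$, hence free exponents in $d=3$, and a modified form of finite-size scaling which it confirms numerically.

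That study, however, is a one-loop calculation on a scalar field theory modelled on the mean-field free energy. It does not determine the critical amplitudes, and it omits the directions of the spins from the outset. The omission needs a justification, because the squared mass of the modulus is only of order $T$, and the Jacobian of polar coordinates alone contributes a curvature of order $(n-1)T$. The question is sharper in $d=2$, where no ordered direction exists at $T>0$.

Here we work with the microscopic model. The idea is to project the spins on a suitable average direction, and to let this projection and a scalar $\psi^4$ field evolve under the same noise. The two fields stay close, and the proof requires convexity only of the scalar model. We find, for every $n\ge2$ and alignment strength $J$,
\begin{align}
\xi&\simeq\frac{J}{\sqrt{48W\lambda T}}\ , & \chi&\simeq\frac{J}{96W\lambda T} && (d=3)\ ,\label{main3}\\
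\xi&\simeq J\sqrt{\frac{\pi}{12\lambda T\ln(1/T)}}\ , & \chi&\simeq\frac{\pi J}{24\lambda T\ln(1/T)} && (d=2)\ ,\label{main2}
\end{align}
where $W=0.25273\ldots$ is the Green function of the cubic lattice at the origin, and $\simeq$ means that the ratio tends to $1$ as $T\to0$. The precise statements are \eqref{corr2} and \eqref{corr3} for the correlation function, \eqref{response}--\eqref{lower} for the susceptibility, and \eqref{fss} for finite-size scaling.

Several tools are borrowed. Infrared bounds and integration by parts were combined in \cite{bflls,go} to justify low-temperature expansions at fixed distances; we need distances that diverge as $T\to0$. Coupling Langevin dynamics through their noise is the method used by Funaki and Spohn \cite{fs} for convex interface models. Our treatment of the scalar model follows Brydges, Fr\"ohlich and Sokal \cite{bfs}, and its weak-coupling regime in $d\ge3$ was studied by Bricmont and Fontaine \cite{bf}. The new step is the reduction of the non-convex vector model to the scalar one.

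One limitation should be stated at once. If the volume is sent to infinity at fixed $T$ and at exactly zero field, we prove only that the susceptibility is asymptotically {\it at least} the value in \eqref{main3} or \eqref{main2}. The results on the correlation function and on the response to a small field are two-sided, with no upper restriction on the volume.

\section{The marginal model}

We take spins $\bs_x\in\mathbb R^n$, $n\ge2$, on a periodic lattice of even side $L$ in $d=2$ or $3$, with $N=L^d$ sites and Hamiltonian
\begin{equation}
H=J\sum_{\langle xy\rangle}|\bs_x-\bs_y|^2+\lambda\sum_x(|\bs_x|^2-1)^4-h\sum_x|\bs_x|\ .
\end{equation}
Each bond is counted once, so that at $h=0$ this is the model of \cite{source} with the same $J$ and $\lambda$. The field $h$ is conjugate to the modulus. With $\beta=1/T$, the zero-field correlation function and susceptibility, and the response to a finite field, are
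\begin{gather}
C_\md(x)=\Cov(|\bs_0|,|\bs_x|)\ ,\qquad \chi_\md=\beta\sum_xC_\md(x)\ ,\\
\chi^{(h)}_\md=\frac{\av{|\bs_0|}_h-\av{|\bs_0|}_0}{h}\ .
\end{gather}
It is convenient to introduce the reduced parameters and variables
\begin{gather}
t=\frac{T}{2J}\ ,\qquad g=\frac{16\lambda T}{J^2}\ ,\qquad \kappa=\frac{h}{2Jg\sqrt t}\ ,\\
\varphi_x=\frac{|\bs_x|-1}{\sqrt t}\ ,\qquad q_x=\frac{|\bs_x|^2-1}{2\sqrt t}\ ,\qquad \bfs_x=\frac{\bs_x}{|\bs_x|}\ .
\end{gather}
Up to a constant we then have, exactly,
\begin{equation}
\beta H=\frac1{2t}\sum_{\langle xy\rangle}|\bs_x-\bs_y|^2+g\sum_x\Big(\frac{q_x^4}{4}-\kappa\varphi_x\Big)\ .
\end{equation}
We shall compare $\varphi$ with the real field $\psi$, on the same lattice, whose weight is $\exp(-\mathcal A_0)$ with
\begin{equation}
\mathcal A_0=\frac12\sum_{\langle xy\rangle}(\psi_x-\psi_y)^2+g\sum_x\Big(\frac{\psi_x^4}{4}-\kappa\psi_x\Big)\ .\label{scalar}
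\end{equation}

Throughout, $t$ is small, $0\le\kappa\le1$, and $Nt\ge\tau_0$ for an arbitrary fixed $\tau_0>0$. Constants $c,C$ may depend on $J,\lambda,n,\tau_0$ and on the order of the moment considered, but never on $t,L,\kappa$. We write $A\lesssim B$ for $A\le CB$ in $d=3$, and for $A\le C\ln^C(1/t)\,B$ in $d=2$. Finally, $\|A\|_p=\av{|A|^p}^{1/p}$, $|x|$ is the Euclidean distance from the origin on the torus, and $\Delta$ is the lattice Laplacian.

We use three standard facts about the vector model, valid for any confining single-site potential \cite{fss,fils,biskup}. {\it Reflection positivity} says that $\av{\bar A\,\Theta A}\ge0$ if $\Theta$ is a reflection in a plane through sites or bond midpoints and $A$ depends on the spins on one side. The {\it chessboard estimate} and {\it Gaussian domination} say that
\begin{align}
\av{F(\bs_0)}&\le\Big\langle\prod_xF(\bs_x)\Big\rangle^{1/N} &&\text{for } F\ge0\ ,\label{chess}\\
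\Big\langle\exp\sum_x\mathbf f_x\cdot\bs_x\Big\rangle&\le\exp\Big[\frac t2\,(\mathbf f,(-\Delta)^{-1}\mathbf f)\Big] &&\text{for } \sum_x\mathbf f_x=0\ .\label{gd}
\end{align}

\section{Reduction to a scalar model}

\subsection{Size of the fluctuations}

Let $w_x\propto\exp(-|x|/\ell)$, with $\sum_xw_x=1$. We take $\ell=\infty$ (uniform weights) in $d=3$, and $\ell=t^{-2}$ in $d=2$, where order is only local. In both cases
\begin{equation}
w_x\le Ct\ ,\qquad |w_x-w_y|\le Cw_x/\ell\quad\text{for neighbours }x,y\ .\label{weights}
\end{equation}
Let $X$ be a random site with distribution $w$, independent of all the fields; averages include the average over $X$. Define
\begin{equation}
\bfm=\sum_xw_x\bs_x\ ,\qquad Q=\frac{|\bfm|^2-1}{2\sqrt t}\ .
\end{equation}

Equation \eqref{gd} shows that each component of $\bs_x-\bs_y$ has Gaussian tails, with variance parameter $t$ times the lattice resistance between $x$ and $y$. This resistance is bounded in $d=3$, and is at most $C\ln(2+|x-y|)$ in $d=2$. Averaging over $x$ and $y$ with the weights $w$ gives, for every $p$,
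\begin{equation}
\|\bs_X-\bfm\|_p\lesssim\sqrt t\ .\label{sm}
\end{equation}

Confining all spins within a distance $\sqrt t$ of one unit vector shows that the partition function is at least $(ct^{n/2})^N$. We drop the gradient term from the numerator in \eqref{chess} and use $|\varphi|\le2|q|$, obtaining
\[
\av{F(\bs_0)}\le Ct^{-n/2}\int d\bs\,F(\bs)\exp[-c(|\bs|^2-1)^4/t]\ .
\]
Thus $\bs_x$ and $\bfm$ have bounded moments, and $|\bs_x|<3/4$ has probability at most $Ce^{-c/t}$. Combining this with \eqref{sm} and with $q_X-Q=(\bs_X-\bfm)\cdot(\bs_X+\bfm)/(2\sqrt t)$, we get for every $p$
\begin{equation}
\mathrm{Prob}(|\bfm|<1/2)\le Ct^p\ ,\qquad \|q_X-Q\|_p\lesssim1\ .\label{rare}
\end{equation}

It remains to bound the collective variable $Q$, on which \eqref{gd} is silent. For odd $k$, integration by parts along the vector field $\delta\bs_x=w_xQ^k\bfm$ gives
\begin{align}
\av{Q^kq_X^3\,\bs_X\cdot\bfm}={}&\frac{\sum_xw_x^2}{g}\av{n\sqrt t\,Q^k+kQ^{k-1}|\bfm|^2}+\kappa\av{Q^k\,\bfm\cdot\bfs_X}\nonumber\\
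&-\frac1{g\sqrt t}\Big\langle Q^k\,\bfm\cdot\sum_{\langle xy\rangle}(w_x-w_y)(\bs_x-\bs_y)\Big\rangle\ .
\end{align}
The sum over bonds has all its norms bounded by $C\sqrt t/\ell$. By \eqref{weights} and H\"older's inequality, the right-hand side is therefore at most $C(1+\|Q\|_{k+3})^k$. On the left we write
\[
q_X^3\,\bs_X\cdot\bfm=Q^3|\bfm|^2+(q_X^3-Q^3)|\bfm|^2+q_X^2\,(|\bs_X|^2-1)\,\frac{(\bs_X-\bfm)\cdot\bfm}{2\sqrt t}\ .
\]
By \eqref{sm} and \eqref{rare}, the last two terms are bounded by $(1+Q^2)Y$, where $\|Y\|_p\lesssim1$ for all $p$. Hence $\av{Q^{k+3}|\bfm|^2}\lesssim(1+\|Q\|_{k+3})^{k+2}$. On the event $|\bfm|<1/2$ we have $|Q|\le t^{-1/2}$, so by \eqref{rare} this event contributes at most $C$ to $\av{Q^{k+3}}$. It follows that $\|Q\|_{k+3}^{k+3}\lesssim(1+\|Q\|_{k+3})^{k+2}$. Since $k$ is any odd number, for every $p$
\begin{equation}
\|Q\|_p\lesssim1\ ,\qquad \|q_X\|_p\lesssim1\ .\label{Qbound}
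\end{equation}

\subsection{A fluctuating reference direction}

Projecting on $\hat\bfm=\bfm/|\bfm|$ would produce a singular Jacobian. Instead, given the spins, we draw a unit vector $\bfe$ with density proportional to $\exp(\bfe\cdot\bfm/t)$. This does not change the distribution of the spins. The joint weight is $\exp(-\mathcal A)$, with
\begin{equation}
\mathcal A=\beta H-\frac{\bfe\cdot\bfm}{t}+\ln\int d\bfe'\exp\Big(\frac{\bfe'\cdot\bfm}{t}\Big)\ .
\end{equation}
The density of $\bfe$ is proportional to $\exp(-|\bfm||\bfe-\hat\bfm|^2/2t)$, so \eqref{rare} gives $\|\bfe-\hat\bfm\|_p\le C\sqrt t$. Moreover, $|\bfm-\hat\bfm|\le2\sqrt t\,|Q|$. With \eqref{sm} and \eqref{Qbound} we obtain $\|\bs_X-\bfe\|_p\lesssim\sqrt t$.

Now define the longitudinal field $u_x=(\bs_x\cdot\bfe-1)/\sqrt t$. From the identities
\[
q_x=u_x+\frac{|\bs_x-\bfe|^2}{2\sqrt t}=\varphi_x+\frac{\sqrt t}{2}\varphi_x^2
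\]
we deduce
\begin{equation}
\|u_X\|_p\lesssim1\ ,\qquad\|q_X-u_X\|_p+\|\varphi_X-u_X\|_p\lesssim\sqrt t\ .\label{uphi}
\end{equation}
At fixed $\bfe$ and fixed transverse components, $\partial/\partial u_x=\sqrt t\,\bfe\cdot\nabla_{\bs_x}$, and therefore
\begin{gather}
\frac{\partial\mathcal A}{\partial u_x}=-\Delta u_x+g\,(u_x^3-\kappa+R_x)\ ,\label{force}\\
R_x=q_x^3(1+\sqrt t\,u_x)-u_x^3+\kappa(1-\bfs_x\cdot\bfe)-\frac{w_x}{g\sqrt t}(1-\bfe\cdot\bar\bfe)\ ,
\end{gather}
where $\bar\bfe$ is the mean of $\bfe$ given the spins. We have $1-\bfs_x\cdot\bfe\le2|\bs_x-\bfe|^2$. Also, $1-\bfe\cdot\bar\bfe$ is the mean of $|\bfe-\bfe'|^2/2$ over a second draw $\bfe'$, so its norms are $O(t)$. Using \eqref{weights} and \eqref{uphi}, we conclude that
\begin{equation}
\|R_X\|_p\lesssim\sqrt t\ .\label{R}
\end{equation}
The force \eqref{force} is thus that of the scalar model \eqref{scalar}, up to a remainder which contains the whole effect of the Goldstone modes. We must now show that this remainder is not amplified, although the potential has no curvature at its minimum.

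\subsection{Two dynamics with the same noise}

We draw $(\bs,\bfe)$ and $\psi$ independently from their equilibrium distributions. We freeze $\bfe$ and the transverse components, and let $u$ and $\psi$ evolve in an auxiliary time $s$,
\begin{equation}
du_x=-\frac{\partial\mathcal A}{\partial u_x}\,ds+\sqrt2\,dB_x\ ,\qquad d\psi_x=-\frac{\partial\mathcal A_0}{\partial\psi_x}\,ds+\sqrt2\,dB_x\ ,
\end{equation}
with the same Brownian motions $B_x$, independent from site to site. The transverse components are almost surely nonzero, so both actions are smooth and confining, and each process preserves its own equilibrium. In particular, \eqref{uphi} and \eqref{R} hold at all times. The noise cancels in $D=u-\psi$,
\begin{equation}
\frac{dD_x}{ds}=\Delta D_x-g\,a_xD_x-gR_x\ ,\qquad a_x=u_x^2+u_x\psi_x+\psi_x^2\ .
\end{equation}
Note that $a_x\ge\frac34\psi_x^2$ and $a_x\ge\frac14D_x^2$.

We multiply by $w_xD_x^3$ and sum by parts. Using \eqref{weights} and the inequality $(D_x^3-D_y^3)(D_x-D_y)\ge\frac34(D_x^2-D_y^2)^2$, we find
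\[
\frac14\frac{d}{ds}\av{D_X^4}\le-\frac38\Big\langle\sum_{y\sim X}(D_X^2-D_y^2)^2\Big\rangle-g\av{a_XD_X^4}+g\av{|R_X||D_X|^3}+\frac C\ell\av{D_X^4}\ ,
\]
where $y\sim X$ denotes the neighbours of $X$. Because $a\ge D^2/4$, we have $CD^4/\ell\le\frac g2aD^4+C'g(g\ell)^{-3}$, and $(g\ell)^{-3}\le Ct^3$. We now average over $s$ in an interval so long that the initial value of $\av{D_X^4}$, divided by the length of the interval, is below $gt^3$. The time average defines a joint distribution of $(\bs,\bfe)$ and $\psi$, with the correct marginals, in which
\begin{equation}
\frac12\av{a_XD_X^4}+\frac3{8g}\Big\langle\sum_{y\sim X}(D_X^2-D_y^2)^2\Big\rangle\le\av{|R_X||D_X|^3}+Ct^3\ .\label{energy}
\end{equation}

The restoring coefficient $a_x$ may be small at one site, but it is rarely small at many. Fix a $4\times4$ square $P$ of sites containing the origin, and set
\[
b_x=\sum_{y\in x+P}\min(1,\psi_y^2)\ .
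\]
Given $\psi$ at all other sites, $\psi_y$ has a density $f(v)\propto\exp(-d\,v^2-gv^4/4+\omega v)$ for some $\omega$. For $|v|,|z|\le1$ we have $f(v+z)f(v-z)\ge cf(v)^2$, since $\omega$ cancels. Hence
\[
1\ge\int_0^1dz\,[f(v+z)+f(v-z)]\ge2\sqrt c\,f(v)\ ,
\]
so $f\le C$ on $[-1,1]$ whatever the other sites do. Applying this to the sixteen sites in turn gives $\mathrm{Prob}(b_x<\epsilon)\le C\epsilon^8$ for $\epsilon<1$, and thus $\av{b_X^{-6}}\le C$.

Next we use $\min(1,\psi_y^2)D_x^4\le2\psi_y^2D_y^4+2(D_x^2-D_y^2)^2$ and join $x$ to $y$ by a path of at most six bonds, along which the weights $w$ are comparable. Since $g\le1$, equation \eqref{energy} and Young's inequality give
\[
\av{b_XD_X^4}\le C\av{|R_X||D_X|^3}+Ct^3\le\frac12\av{b_XD_X^4}+C\av{R_X^4b_X^{-3}}+Ct^3\ .
\]
By \eqref{R}, $\av{R_X^4b_X^{-3}}\le\|R_X\|_8^4\av{b_X^{-6}}^{1/2}\lesssim t^2$. Therefore
\[
\av{D_X^2}^2\le\av{b_XD_X^4}\av{b_X^{-1}}\lesssim t^2\ ,
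\]
and \eqref{uphi} yields $\|\varphi_X-\psi_X\|_2\lesssim\sqrt t$.

Finally, we translate both fields so that $X$ becomes the origin. Their separate distributions are translation invariant, and $w$ changes by at most a factor $e$ over a distance $\ell$. We have proved that {\it the marginal model and the scalar model can be sampled together in such a way that}
\begin{equation}
\boxed{\ \|\varphi_x-\psi_x\|_2\lesssim\sqrt t\ }\label{coupling}
\end{equation}
{\it uniformly in $L$, at all sites in $d=3$ and for $|x|\le t^{-2}$ in $d=2$.}

\section{The scalar model}

At $\kappa=0$, let $S(x)=\av{\psi_0\psi_x}$, $\chi_\psi=\sum_xS(x)$ and $\mu=3gS(0)$. Integration by parts gives
\begin{equation}
-\Delta S(x)+g\av{\psi_x^3\psi_0}=\delta_{x0}\ .
\end{equation}
The Griffiths inequalities \cite{sg} give $\av{\psi_x^3\psi_0}\ge S(0)S(x)\ge0$. The Lebowitz and first skeleton inequalities \cite{bfs} state that the fourth cumulant of $\psi_{x_1},\dots,\psi_{x_4}$ lies between $-Cg\sum_z\prod_iS(x_i-z)$ and $0$, with $C$ a numerical constant. Consequently $(-\Delta+\mu/3)S(x)\le\delta_{x0}$, and
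\begin{equation}
0\le(-\Delta+\mu)S(x)-\delta_{x0}\le Cg^2\sum_zS(x-z)^3S(z)\ .\label{dyson}
\end{equation}
The kernel $G_\mu=(-\Delta+\mu)^{-1}$ is positive and sums to $1/\mu$. Applying it, and also summing \eqref{dyson} over $x$, we get
\begin{equation}
G_\mu\le S\le G_{\mu/3}\ ,\qquad 1\le\mu\chi_\psi\le1+\frac{Cg^2}{\mu}\sum_xS(x)^3\ .\label{sandwich}
\end{equation}

We need the standard estimates on the Green function $G^\infty_\mu$ of the infinite lattice, for $\mu\le1$:
\begin{align*}
d=3:&\quad G^\infty_\mu(x)\le\frac{Ce^{-c\sqrt\mu|x|}}{1+|x|}\ ,\qquad G_\mu^\infty(0)=W+O(\sqrt\mu)\ ,\\
d=2:&\quad G^\infty_\mu(x)\le Ce^{-c\sqrt\mu|x|}\ln\Big(2+\frac{\mu^{-1/2}}{1+|x|}\Big)\ ,\quad G_\mu^\infty(0)=\frac1{4\pi}\ln\frac{32}{\mu}+O(\sqrt\mu)\ .
\end{align*}
Here $W=(2\pi)^{-3}\int_{[-\pi,\pi]^3}d^3k\,[2\sum_i(1-\cos k_i)]^{-1}$. On the torus, the periodic images add a positive term of at most $Ce^{-c\sqrt\mu L}/(\mu N)$.

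From \eqref{sandwich} we have $1/(2d+\mu)\le S(0)\le3/\mu$, so that $cg\le\mu\le3\sqrt g$. In $d=3$ it follows that $S(0)\le C$, so $\mu$ is of order $t$. Then $S(0)=W+O(\sqrt t+1/tN)$ and $\sum S^3\le C\ln(1/t)+C/(t^3N^2)$, which gives
\begin{equation}
\chi_\psi=\frac1{3Wg}\Big[1+O\Big(\sqrt t+\frac1{tN}\Big)\Big]\qquad(d=3)\ .\label{chi3}
\end{equation}
In $d=2$ the same bounds show that $S(0)$ is of order $\ln(1/t)$, so $\mu$ is of order $t\ln(1/t)$.

From here until Section \ref{secfss} we assume $L\ge t^{-1/2}$. We define the length $\xi$ and the small parameter $\delta$ by
\begin{equation}
\begin{aligned}
\xi^{-2}&=3Wg\ , & \delta&=\sqrt t && (d=3)\ ,\\
\xi^{-2}&=\frac{3g}{4\pi}\ln(32\xi^2)\ ,\qquad & \delta&=\ln^{-2}(1/t) && (d=2)\ .
\end{aligned}\label{xi}
\end{equation}
This length has the asymptotic forms in \eqref{main3} and \eqref{main2}. In $d=2$ we now have $\sum S^3\le C/\mu$. In both dimensions, therefore, $g^2\sum S^3\le C\delta\mu$ and $\sum G_{\mu/3}^2\le C\mu^{d/2-2}$. Applying $G_\mu$ to \eqref{dyson} and using the Cauchy--Schwarz inequality gives
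\[
0\le S(x)-G_\mu(x)\le C\delta\mu^{d/2-1}\ .
\]
At $x=0$ in $d=2$ this reads $\mu=\frac{3g}{4\pi}[\ln(32/\mu)+O(\delta)]$, the images being smaller than $\delta$. The function $\mu-\frac{3g}{4\pi}\ln(32/\mu)$ has slope at least $1$, so $\mu=\xi^{-2}[1+O(\delta)]$, as we already know in $d=3$. The resolvent identity $G_\mu-G_{\mu'}=(\mu'-\mu)\,G_\mu*G_{\mu'}$ then yields
\begin{equation}
S(x)=G_{\xi^{-2}}(x)+O(\delta\,\xi^{2-d})\ ,\qquad\chi_\psi=\xi^2[1+O(\delta)]\ .\label{Sfinal}
\end{equation}

In a field, $M(\kappa)=\av{\psi_0}$ satisfies $M(0)=0$ and $M'=g\chi_\psi(\kappa)$, where $\chi_\psi(\kappa)=\Var(\sum_x\psi_x)/N$. By the Griffiths--Hurst--Sherman inequality \cite{sg}, connected two-point functions do not increase with $\kappa\ge0$. Thus $\chi_\psi(\kappa)\le\chi_\psi$, $M\le C\kappa$ and $\av{\psi_0^2}\le S(0)+C\kappa^2$. For a lower bound, put $\Phi=g\sum_x(\psi_x^3-\kappa)$. Integration by parts gives $\Cov(\sum_x\psi_x,\Phi)=N$ and $\Var\Phi=3gN\av{\psi_0^2}$. By Cauchy--Schwarz, $1/\chi_\psi(\kappa)\le3g\av{\psi_0^2}\le\mu(1+C\kappa^2)$. Integrating over the field, we obtain
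\begin{equation}
M(\kappa)=g\kappa\,\xi^2\,[1+O(\delta+\kappa^2)]\ .\label{M}
\end{equation}

\section{Low-temperature behaviour of the modulus}

\subsection{Correlation function}

We return to the vector model, where $C_\md(x)=t\Cov(\varphi_0,\varphi_x)$. Equation \eqref{coupling} gives at once $|\Cov(\varphi_0,\varphi_x)-S(x)|\lesssim\sqrt t$. With \eqref{Sfinal}, this proves
\begin{equation}
C_\md(x)=\frac T{2J}\Big[G_{\xi^{-2}}(x)+O\big(\ln^{-2}(1/t)\big)\Big]\qquad(d=2,\ |x|\le t^{-2})\ .\label{corr2}
\end{equation}
In the thermodynamic limit, at fixed $|x|/\xi$, we thus have $C_\md(x)\simeq TK_0(|x|/\xi)/(4\pi J)$, with $K_0$ the modified Bessel function.

In $d=3$ this argument is not enough, since $S(x)$ is itself of order $\sqrt t$ at distance $\xi$. We improve it by averaging around the two points. Let $A_x$ be the cube $|y-x|_\infty<r$, with integer $1\le r\le t^{-1/4}$. Let $p_x(y)$ be the distribution of the exit point of a random walk started at its centre, and $G^A$ its Dirichlet Green function. Then
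\[
u_x=\sum_yp_x(y)u_y+\sum_{y\in A_x}G^A(x,y)(-\Delta u)_y\ ,\qquad\sum_yG^A(x,y)\le Cr^2\ .
\]
For $y\in A_x$, the derivative $\partial\mathcal A/\partial u_y$ has zero mean given the spins outside $A_x$. In $d=3$ the weights are uniform, so \eqref{uphi} and \eqref{R} hold at each site. By \eqref{force}, the conditional mean of the second sum therefore has $2$-norm at most $Cgr^2\le C\sqrt t$. The same argument applies to $\psi$. Using \eqref{uphi} and \eqref{coupling}, we see that both conditional means
\[
\av{\varphi_x\,|\,\bs\text{ outside }A_x}\ ,\qquad\av{\psi_x\,|\,\psi\text{ outside }A_x}
\]
are within $C\sqrt t$, in $2$-norm, of $\bar\psi_x=\sum_yp_x(y)\psi_y$.

This average is small. For $z\notin A_x$, harmonicity gives $\sum_yp_x(y)G_0^\infty(y-z)=G_0^\infty(x-z)\le C/r$. Since $S\le G_0^\infty+C\sqrt t$, we get $\|\bar\psi_x\|_2^2\le C/r$.

For $|x|\ge4$ choose $r=\lfloor\min(|x|/4,t^{-1/4})\rfloor$, so that $A_0$ and $A_x$ are disjoint and not adjacent. Both $H$ and $\mathcal A_0$ have nearest-neighbour interactions. In each model, the covariance of the fields at $0$ and $x$ is therefore equal to the covariance of their conditional means. It follows that $|\Cov(\varphi_0,\varphi_x)-S(x)|\le C\sqrt{t/r}$. For $|x|<4$ the direct bound suffices. With \eqref{Sfinal} we obtain, for all $x$ and uniformly in $L\ge t^{-1/2}$,
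\begin{equation}
C_\md(x)=\frac T{2J}\bigg[G_{\xi^{-2}}(x)+O\bigg(\sqrt{\frac{t}{1+|x|}}+t^{3/4}\bigg)\bigg]\qquad(d=3)\ .\label{corr3}
\end{equation}
In the thermodynamic limit, for any fixed $\theta<1/4$, this gives
\begin{equation}
C_\md(x)\simeq\frac{T}{8\pi J}\,\frac{e^{-|x|/\xi}}{|x|}\ ,\qquad1\ll|x|\le\theta\,\xi\ln(1/t)\ .\label{oz}
\end{equation}
The Ornstein--Zernike form thus holds over a diverging number of correlation lengths. The anomalous dimension is zero, $\nu_\md=1/2$, and the amplitude is $\xi\approx0.287\,J/\sqrt{\lambda T}$.

\subsection{Susceptibility}

We first apply \eqref{coupling} at $x=0$, with and without the field. Using \eqref{M} and $h=2Jg\kappa\sqrt t$, we get
\[
\Big|\frac{2J}{\xi^2}\chi^{(h)}_\md-1\Big|\le C(\delta+\kappa^2)+\varepsilon\ ,\qquad\varepsilon\lesssim\frac{\sqrt t}{\kappa}\ .
\]
Since $\kappa$ is proportional to $h/T^{3/2}$, we conclude that, uniformly in $L\ge t^{-1/2}$,
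\begin{equation}
\chi_\md^{(h)}\simeq\frac{\xi^2}{2J}\qquad\text{for }h=T^\theta\ ,\quad\tfrac32<\theta<2\ .\label{response}
\end{equation}
The response is linear throughout this range of fields, and its coefficient is the susceptibility in \eqref{main3} and \eqref{main2}.

We turn to fluctuations at $h=0$. For a cube $B$ of side $L_B\le L$, define
\[
\chi_B=\frac{\beta}{|B|}\Var\sum_{x\in B}|\bs_x|=\frac1{2J|B|}\Var\sum_{x\in B}\varphi_x\ ,
\]
which equals $\chi_\md$ when $B$ is the whole lattice. In that case the scalar quantity $|B|^{-1}\Var\sum_B\psi_x$ equals $\chi_\psi$. For any other cube it is at most $\chi_\psi$, and at least
\[
\sum_yG_\mu^\infty(y)\,(1-C|y|/L_B)\ge\mu^{-1}(1-C\xi/L_B)\ .
\]
Suppose that $|B|\le T^{-2+\epsilon}$ for a fixed $\epsilon>0$. By \eqref{coupling}, the standard deviations of $\sum_B\varphi_x$ and $\sum_B\psi_x$ differ by an amount $\lesssim|B|\sqrt t$, which is negligible against $\xi\sqrt{|B|}$. Hence
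\begin{equation}
\chi_\md\simeq\frac{\xi^2}{2J}\quad\text{if }N\le T^{-2+\epsilon}\ ,\qquad\chi_B\simeq\frac{\xi^2}{2J}\quad\text{if }\xi^d\ll|B|\le T^{-2+\epsilon}\ .\label{fluct}
\end{equation}
The second relation holds however large the surrounding system is. Both ranges include sizes much larger than $\xi$.

Reflection positivity extends the lower bound to all larger volumes. Fix a wave vector $k_\perp$ orthogonal to the first axis, and let $F_j$ be the corresponding Fourier component of $|\bs_x|-\av{|\bs_0|}$ in the layer $x_1=j$. Any two layers are mirror images of each other, so $\av{\bar F_0F_j}\ge0$. The Fourier transform of $C_\md$ therefore satisfies $\hat C(k_1,k_\perp)\le\hat C(0,k_\perp)$. Repeating this for each axis gives $\hat C(k)\le\hat C(0)$, and Parseval's identity gives $\chi_B\le\chi_\md$. Taking $|B|$ of order $T^{-9/5}$ in \eqref{fluct}, or the whole lattice if that is smaller, we obtain
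\begin{equation}
\chi_\md\ge\frac{\xi^2}{2J}\,[1-o(1)]\qquad\text{uniformly in }L\ge t^{-1/2}\ .\label{lower}
\end{equation}

The mean-field expression of \cite{source}, $4J/[V''''(1)T]$, equals $J/(96\lambda T)$ when evaluated with $V''''(1)=384\lambda$. In $d=3$ it has the right exponent, but it is too small by the factor $1/W\approx3.96$. In $d=2$ it misses a logarithm, which is consistent with the one-loop flow of \cite{rg} continued to its upper critical dimension.

\subsection{Finite-size scaling}\label{secfss}

We now take $d=3$ and $h=0$, and assume only $Nt\ge\tau_0$. Comparing standard deviations as above and using \eqref{chi3}, we find for $N\le t^{-2}$
\begin{equation}
\chi_\md=\frac{J}{96W\lambda T}\Big[1+O\Big(\frac1{tN}+t\sqrt N\Big)\Big]\ .
\end{equation}
The value \eqref{main3} is therefore reached as soon as $L\gg T^{-1/3}$, well before $L$ reaches $\xi$. The crossover occurs at fixed $TL^3$, as predicted in \cite{rg} with the zero-mode method of \cite{bzj}. We can now compute it exactly.

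Let $T\to0$ with $gN\to\tau\in(0,\infty)$, and write $\psi_x=y+\zeta_x$ with $\sum_x\zeta_x=0$. The gradient term alone makes $\zeta$ Gaussian, with a covariance $\Gamma$ such that $\Gamma(0)\to W$ and $N^{-1}\sum_x\Gamma(x)^2=O(L^{-2})$. By Wick's theorem, the spatial means of $\zeta^2,\zeta^3,\zeta^4$ converge in probability to $W,0,3W^2$. The unnormalized density of $y$ is the Gaussian average of $\exp[-\frac g4\sum_x(y+\zeta_x)^4]$. It therefore tends to
\[
\exp\Big[-\frac\tau4\,(y^4+6Wy^2+3W^2)\Big]\ .
\]
By convexity it is bounded by $\exp(-gNy^4/4)$, so the moments of $y$ converge as well. By \eqref{coupling}, the spatial mean of $\varphi$ is within $C\sqrt t$ of $y$ in $2$-norm. We conclude that
\begin{equation}
\chi_\md\simeq\frac{L^3}{2J}\,\mathcal F\Big(\frac{16\lambda TL^3}{J^2}\Big)\ ,\qquad
\mathcal F(\tau)=\frac{\int dy\,y^2\,e^{-\tau(y^4+6Wy^2)/4}}{\int dy\,e^{-\tau(y^4+6Wy^2)/4}}\ .\label{fss}
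\end{equation}
This formula has no fitting parameter. At large $\tau$ we have $\mathcal F\sim1/(3W\tau)$, which matches \eqref{main3}, while at small $\tau$ we have $\mathcal F\propto\tau^{-1/2}$.

\section{Conclusions and perspectives}

The critical behaviour of the marginal ferromagnet can be derived from its lattice Hamiltonian with the Goldstone modes included. Their effect on the rescaled modulus is at most of order $\sqrt T$, up to logarithms in $d=2$. This justifies their omission in \cite{rg} and explains why the amplitudes do not depend on $n$. The two-dimensional result shows, in addition, that long-range order is not needed for the modulus correlation length to diverge.

The exact amplitudes give a relation from which the noise has disappeared. From $\mu=3gS(0)$ and $C_\md(0)\simeq tS(0)$ we obtain, in both dimensions,
\begin{equation}
\xi^{-2}\simeq\frac{96\lambda}{J}\,\Var|\bs_0|\ .
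\end{equation}
In the language of flocks, the range of speed correlations is fixed by the variance of the individual speed and by the ratio of speed control to imitation. This relation and the curve \eqref{fss} can be compared directly with simulations.

Two questions remain open. The first concerns distances far beyond those in \eqref{oz}, where we expect the Goldstone modes to leave a weak algebraic tail. Equation \eqref{corr3} bounds its height but not its sum, and this is why \eqref{lower} lacks a matching upper bound in arbitrarily large volumes. The second concerns self-propulsion. Our bounds on the size of the fluctuations use reflection positivity, and hence a fixed regular lattice in equilibrium. The comparison of the two dynamics does not use it, and may be a starting point for treating an interaction network that changes in time.

\begin{thebibliography}{99}
\bibitem{scalefree} A. Cavagna, A. Cimarelli, I. Giardina, G. Parisi, R. Santagati, F. Stefanini, M. Viale, Scale-free correlations in starling flocks, Proc. Natl. Acad. Sci. USA 107 (2010) 11865.
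\bibitem{bialek} W. Bialek et al., Social interactions dominate speed control in poising natural flocks near criticality, Proc. Natl. Acad. Sci. USA 111 (2014) 7212.
\bibitem{natcomm} A. Cavagna et al., Marginal speed confinement resolves the conflict between correlation and control in collective behaviour, Nat. Commun. 13 (2022) 2315; arXiv:2101.09748.
\bibitem{source} A. Cavagna, A. Culla, L. Di Carlo, I. Giardina, T.S. Grigera, Low-temperature marginal ferromagnetism explains anomalous scale-free correlations in natural flocks, C. R. Physique 20 (2019) 319; arXiv:1812.07522.
\bibitem{rg} A. Cavagna, A. Culla, T.S. Grigera, Renormalization group study of marginal ferromagnetism, Phys. Rev. E 106 (2022) 054136; arXiv:2202.04605.
\bibitem{bflls} J. Bricmont, J.-R. Fontaine, J.L. Lebowitz, E.H. Lieb, T. Spencer, Lattice systems with a continuous symmetry III. Low temperature asymptotic expansion for the plane rotator model, Commun. Math. Phys. 78 (1981) 545.
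\bibitem{go} A. Giuliani, S. Ott, Low temperature asymptotic expansion for classical $O(N)$ vector models, arXiv:2302.07299.
\bibitem{fs} T. Funaki, H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, Commun. Math. Phys. 185 (1997) 1.
\bibitem{bfs} D.C. Brydges, J. Fr\"ohlich, A.D. Sokal, The random-walk representation of classical spin systems and correlation inequalities II. The skeleton inequalities, Commun. Math. Phys. 91 (1983) 117; A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories, ibid. 141.
\bibitem{bf} J. Bricmont, J.-R. Fontaine, Perturbation about the mean field critical point, Commun. Math. Phys. 86 (1982) 337.
\bibitem{fss} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, Commun. Math. Phys. 50 (1976) 79.
\bibitem{fils} J. Fr\"ohlich, R. Israel, E.H. Lieb, B. Simon, Phase transitions and reflection positivity I, Commun. Math. Phys. 62 (1978) 1.
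\bibitem{biskup} M. Biskup, Reflection positivity and phase transitions in lattice spin models, Lecture Notes in Mathematics 1970, Springer, 2009; arXiv:math-ph/0610025.
\bibitem{sg} B. Simon, R.B. Griffiths, The $(\phi^4)_2$ field theory as a classical Ising model, Commun. Math. Phys. 33 (1973) 145.
\bibitem{bzj} E. Br\'ezin, J. Zinn-Justin, Finite size effects in phase transitions, Nucl. Phys. B 257 (1985) 867.
\end{thebibliography}

\end{document}
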